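\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

\title{A volume proof of Quantum Unique Ergodicity\\ for Cayley graphs of quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magee, Thomas, and Zhao proved that every Cayley graph of a sufficiently
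quasirandom finite group has a real orthonormal eigenbasis whose members are all
nearly equidistributed with respect to a prescribed list of test functions.

We give a short proof from first principles. It rests on a comparison of two
volumes: the cone over the eigenfunctions that overestimate a test function can be
dilated and still fit in an ellipsoid of little more volume than the unit ball. For
$M$ test functions on a $D$-quasirandom group we obtain the error
$4\log(8MD)/\sqrt{D}$, whatever the order of the group.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The eigenfunctions of a chaotic system are expected to spread out evenly, and
\emph{quantum unique ergodicity} (QUE) is the assertion that they do so without
exception. For graphs, one takes eigenfunctions of the adjacency operator and lets
the number of vertices grow. Magee, Thomas, and Zhao \cite{MTZ} proved a theorem of
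this kind for Cayley graphs. The purpose of this paper is to give a simpler proof.

Throughout, $G$ is a non-trivial finite group and $S=S^{-1}$ is a subset of $G$,
which need not generate it. We write $\ell^{2}(G)$ for the \emph{real-valued}
functions on $G$, with the inner product given by counting measure. An
\emph{eigenbasis} of the Cayley graph $\Cay(G,S)$ is an orthonormal basis of
$\ell^{2}(G)$ made of eigenfunctions of its adjacency operator. The \emph{quantum
probability measure} $\mu_{\varphi}$ of a unit vector $\varphi\in\ell^{2}(G)$, and
the uniform measure $\mu$, are given by
\[
\mu_{\varphi}[f]\eqdf\sum_{g\in G}f(g)\varphi(g)^{2},\qquad
\mu[f]\eqdf\frac{1}{|G|}\sum_{g\in G}f(g).
\]
We call $\varphi$ \emph{$t$-equidistributed for $f$} if
\begin{equation}\label{eq:equi}
\bigl|\mu_{\varphi}[f]-\mu[f]\bigr|\leq t\,\frac{\|f\|_{\ell^{2}}}{\sqrt{|G|}}
=t\sqrt{\mu[f^{2}]}.
\end{equation}
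Let $\hat{G}$ be the set of complex irreducible representations of $G$ up to
equivalence, and let $\D(G)$ be the least dimension of a non-trivial one. Following
Gowers \cite{Go}, $G$ is \emph{$D$-quasirandom} when $\D(G)\geq D$. Our main theorem
is as follows.

\begin{thm}\label{thm:main}
Let $G$ be $D$-quasirandom with $D\geq1$, let $M\geq1$, and let
$f_{1},\ldots,f_{M}:G\to\R$. Then $\Cay(G,S)$ has an eigenbasis in which every
element is $t$-equidistributed for every $f_{j}$, where
\[
t=\frac{4\log(8MD)}{\sqrt{D}}.
\]
\end{thm}

This contains the main theorem of \cite{MTZ}, with its original constants.

\begin{cor}[{\cite[Thm.~1.1]{MTZ}}]\label{cor:MTZ}
Consider a sequence of Cayley graphs $\Cay(G_{i},S_{i})$ with $|G_{i}|\to\infty$,
together with numbers $t_{i}>0$ and functions
$f_{i}^{1},\ldots,f_{i}^{M_{i}}:G_{i}\to\R$. Assume that
\begin{equation}\label{eq:MTZ}
2M_{i}\sum_{(\pi,V)\in\hat{G}_{i}-\triv}(\dim V)^{2}
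\left(6e^{-\frac{t_{i}\sqrt{\dim V}}{64}}+2e^{-\frac{\dim V}{12}}\right)<1.
\end{equation}
Then $\Cay(G_{i},S_{i})$ has an eigenbasis $\B_{i}$ in which every element is
$t_{i}$-equidistributed for every $f_{i}^{j}$. When $f_{i}^{j}$ is the indicator of a
set $A_{i}^{j}$, this reads
\[
\left|\mu_{\varphi}[A_{i}^{j}]-\frac{|A_{i}^{j}|}{|G_{i}|}\right|
\leq t_{i}\sqrt{\frac{|A_{i}^{j}|}{|G_{i}|}}\qquad(\varphi\in\B_{i}),
\]
so $\mu_{\varphi}[A_{i}^{j}]\sim|A_{i}^{j}|/|G_{i}|$ provided that
$t_{i}^{2}|G_{i}|/|A_{i}^{j}|\to0$.
\end{cor}

\begin{rem}
Theorem \ref{thm:main} extends to complex-valued test functions, with $2M$ in place
of $M$ in the formula for $t$: apply it to their real and imaginary parts.
\end{rem}

The error in Theorem \ref{thm:main} tends to zero as soon as $D\to\infty$ and
$\log M=o(\sqrt{D})$. This covers groups to which \eqref{eq:MTZ} does not apply.

\begin{example}
Let $\D(H)=D$ and $G=H^{k}$ with $k\geq e^{D/12}$. Then $\D(G)=D$, and $G$ has at
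least $k$ irreducible representations of dimension $D$. Thus \eqref{eq:MTZ} fails
for every $t$, even with one test function, whereas Theorem \ref{thm:main} gives the
same bound for $G$ as for $H$.
\end{example}

The proof has one idea. On an eigenspace of dimension $n$, the error
$\mu_{\varphi}[f]-\mu[f]$ is a quadratic form $Q(\varphi)$ of trace zero. After $Q$
is suitably scaled, the ellipsoid $\|\varphi\|^{2}-Q(\varphi)\leq1$ therefore has
nearly the volume of the unit ball. But it reaches out to distance at least $e^{s/2}$
in each direction where $Q>s$, so the proportion of such directions is
$O(e^{-ns/2})$. A randomly rotated basis is likely to miss them all.

In \cite{MTZ}, the existence theorem is deduced from a statement about a particular
random eigenbasis, built from matrix coefficients following Sah, Sawhney, and Zhao
\cite{SSZ}. Our proof of Theorem \ref{thm:main} does not use that model, but the same
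volume estimate applies to it.

\begin{thm}\label{thm:random}
Let $t>0$ and $f_{1},\ldots,f_{M}:G\to\R$. With probability at least
\[
1-3M\sum_{(\pi,V)\in\hat{G}-\triv}(\dim V)^{2}e^{-\frac{t\sqrt{\dim V}}{4}},
\]
every element of the random eigenbasis of \cite[\S3]{MTZ} (recalled in
\S\ref{sec:proofs}) is $t$-equidistributed for every $f_{j}$.
\end{thm}

This implies \cite[Thm.~1.8]{MTZ}, where the probability of failure is bounded by the
left side of \eqref{eq:MTZ}.

We now compare the argument with the earlier ones. The proof in \cite{MTZ} has an
algebraic half and a probabilistic half. The first uses the Peter--Weyl decomposition
and tensor products, and distinguishes real, complex, and quaternionic
representations. The second writes a random unit vector as a Gaussian vector divided
by its length. It then needs a large deviations bound for a weighted sum of
$\chi^{2}$ variables, another for the length, and three random matrix estimates that
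combine them. The two large deviations bounds produce the two exponentials in
\eqref{eq:MTZ}.

The simplest earlier proof that we know of is due to Burq and Letrouit. They dispensed
with the algebraic half by working with spectral projectors, and obtained a bound with
the same two kinds of terms.

\begin{thm}[{Burq--Letrouit \cite[Thm.~1.3]{BL}}]\label{thm:BL}
Let $m_{1},\ldots,m_{K}$ be the multiplicities of the non-trivial eigenvalues of a
connected vertex-transitive graph. Given $t>0$ and $M$ real functions on the
vertices, all elements of a uniformly random eigenbasis are $t$-equidistributed for
all of these functions with probability at least
\[
1-M\sum_{k=1}^{K}m_{k}\left(3e^{-\frac{t\sqrt{m_{k}}}{8}}+e^{-\frac{m_{k}}{12}}\right).
\]
\end{thm}

We take from \cite{BL} the use of whole eigenspaces and of the constant diagonal of
their projectors, which is \eqref{eq:addition} below. What we simplify is the
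probabilistic half. All of it is replaced by the inclusion of a cone in an ellipsoid
(Lemma \ref{lem:volume}), so that no Gaussian variable, Laplace transform, or
concentration theorem is needed, and there is no exceptional event for a normalizing
factor. The argument also proves Theorem \ref{thm:BL}, with $4$ in place of $8$ and
without the term $e^{-m_{k}/12}$ (Remark \ref{rem:transitive}). The absence of $|G|$
from Theorem \ref{thm:main} has a separate and more modest source: we choose the basis
in one eigenspace at a time, which could also be done with the earlier estimates.

Up to constants, the statement of Lemma \ref{lem:volume} is a known inequality of
Hanson--Wright type \cite{HW}, and the product of eigenvalues in its proof also
appears in the Gaussian computation \cite[Lemma~5.2]{MTZ}. Our proof of it is modelled
on the classical estimate for a spherical cap, in which the cone over the cap is
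enclosed in a ball; see Ball \cite[Lemma~2.2]{Ba} and Tkocz \cite{Tk}.

For equidistribution of most eigenfunctions, as opposed to all, see Anantharaman and
Le Masson \cite{AL} on regular expanders, and Naor, Sah, Sawhney, and Zhao
\cite{NSSZ} on Cayley graphs. Harrison, Lei, and Pruss \cite{HLP} show that QUE fails
for real eigenbases of Cayley graphs of cyclic groups with fixed generators, so some
hypothesis on the group is necessary.

\subsection{Random eigenbases on manifolds}

Rudnick and Sarnak \cite{RS} conjectured that QUE holds for every Laplace eigenbasis
of a closed negatively curved manifold. The results above are closer to what happens
on the round sphere, where the multiplicities are large and the answer depends on the
basis. There, Zelditch \cite{Ze} introduced the method of rotating a basis of each
eigenspace at random in order to prove quantum ergodicity, and VanderKam \cite{Va}
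showed that it yields QUE.

\subsection{Outline of the paper}

In \S\ref{sec:background} we recall two facts about eigenspaces and random bases. In
\S\ref{sec:deterministic} we estimate the eigenvalues of the quadratic form $Q$, and
in \S\ref{sec:volume} we compare volumes. The results stated above are deduced in
\S\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Cayley graphs}\label{sec:cayley}

Call a subspace of $\ell^{2}(G)$ \emph{invariant} if it is preserved by the left
translations $\varphi\mapsto\varphi(x^{-1}\,\cdot)$, $x\in G$. The adjacency operator
$\mathcal{A}\varphi(g)\eqdf\sum_{s\in S}\varphi(gs)$ is symmetric, preserves the
constants, and commutes with left translations. So $\ell^{2}(G)$ is the orthogonal
sum of the constants and the eigenspaces of $\mathcal{A}$ on the mean zero functions,
and each of these eigenspaces $W$ is invariant. Only constants are fixed by all
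translations, so the complexification of $W$ contains a non-trivial irreducible
representation. Hence $\dim W\geq\D(G)$.

\subsection{Random bases}

We write $\sigma$ for the uniform probability measure on the unit sphere of a
Euclidean space $W$. A \emph{random basis} of $W$ is the image of a fixed orthonormal
basis under a Haar random orthogonal map. Each of its vectors has law $\sigma$.

\section{Deterministic estimate for mean zero functions}\label{sec:deterministic}

The next lemma is the counterpart, for invariant subspaces, of
\cite[Lemma~6.1]{MTZ}.

\begin{lem}\label{lem:trace}
Let $W\subseteq\ell^{2}(G)$ be invariant of dimension $n\geq1$, and let $h:G\to\R$
have $\mu[h]=0$. The eigenvalues $a_{1},\ldots,a_{n}$ of the quadratic form
$Q(\varphi)\eqdf\sum_{g}h(g)\varphi(g)^{2}$ on $W$ satisfy
\[
\sum_{k}a_{k}=0,\qquad\sum_{k}a_{k}^{2}\leq n\,\mu[h^{2}].
\]
\end{lem}

\begin{proof}
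Let $e_{1},\ldots,e_{n}$ be an orthonormal basis of $W$ that diagonalizes $Q$, so
that $a_{k}=\mu_{e_{k}}[h]$. The number $\sum_{k}e_{k}(g)^{2}$ is the maximum of
$\varphi(g)^{2}$ over unit vectors $\varphi\in W$, so by invariance it does not
depend on $g$. Its sum over $g$ is $n$. In other words,
\begin{equation}\label{eq:addition}
\mu_{e_{1}}+\cdots+\mu_{e_{n}}=n\mu.
\end{equation}
Evaluating at $h$ gives the first claim. Evaluating at $h^{2}$ gives the second,
because $\mu_{e_{k}}[h]^{2}\leq\mu_{e_{k}}[h^{2}]$.
\end{proof}

\section{Geometric ingredient}\label{sec:volume}

\begin{lem}\label{lem:volume}
Let $Q(x)=\sum_{k}a_{k}x_{k}^{2}$ on $\R^{n}$, where $\sum_{k}a_{k}=0$ and
$\sum_{k}a_{k}^{2}\leq\frac14$. For every $s>0$,
\[
\sigma\{u:|Q(u)|>s\}\leq3e^{-ns/2}.
\]
\end{lem}

\begin{proof}
Let $\Omega$ be the set of unit vectors $u$ with $Q(u)>s$. For these,
$1-Q(u)\leq1-s\leq e^{-s}$, and so
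\[
\bigl\{ru:u\in\Omega,\ 0\leq r\leq e^{s/2}\bigr\}\ \subseteq\
\bigl\{x:\|x\|^{2}-Q(x)\leq1\bigr\}.
\]
As $|a_{k}|\leq\frac12$, the set on the right is an ellipsoid with semi-axes
$(1-a_{k})^{-1/2}$. Taking volumes and dividing by the volume of the unit ball, we get
\[
e^{ns/2}\,\sigma(\Omega)\leq\prod_{k}(1-a_{k})^{-1/2}.
\]
Since $\sum_{k}a_{k}=0$ and $e^{a}\geq1+a$,
\[
\prod_{k}(1-a_{k})=\prod_{k}(1-a_{k})e^{a_{k}}\geq\prod_{k}(1-a_{k}^{2})
\geq1-\sum_{k}a_{k}^{2}\geq\frac34.
\]
Hence $\sigma(\Omega)\leq\frac{2}{\sqrt{3}}e^{-ns/2}$. Add the same bound for $-Q$,
and note that $\frac{4}{\sqrt{3}}<3$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

The two lemmas combine as follows.

\begin{prop}\label{prop:sphere}
Let $W\subseteq\ell^{2}(G)$ be invariant of dimension $n\geq1$, let $f:G\to\R$, and
let $t>0$. The unit vectors of $W$ that are not $t$-equidistributed for $f$ have
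$\sigma$-measure at most $3e^{-t\sqrt{n}/4}$.
\end{prop}

\begin{proof}
We may assume that $f\neq0$, and by scaling that $\mu[f^{2}]=\frac{1}{4n}$. Then
$h\eqdf f-\mu[f]$ has $\mu[h]=0$ and $\mu[h^{2}]\leq\frac{1}{4n}$, so the form $Q$ of
Lemma \ref{lem:trace} satisfies the hypotheses of Lemma \ref{lem:volume}. A unit
vector $\varphi\in W$ violates \eqref{eq:equi} exactly when
$|Q(\varphi)|>\frac{t}{2\sqrt{n}}$. Take $s=\frac{t}{2\sqrt{n}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A constant unit vector $\varphi$ has $\mu_{\varphi}=\mu$. So it suffices to find a
suitable basis in each eigenspace $W$ of \S\ref{sec:cayley} separately. Let
$n=\dim W\geq D$. The function $\log(8Mx)/\sqrt{x}$ decreases for $x\geq1$, because
$\log8>2$, and therefore $t\sqrt{n}/4\geq\log(8Mn)$. By Proposition
\ref{prop:sphere}, the probability that some vector in a random basis of $W$ fails to
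be $t$-equidistributed for some $f_{j}$ is at most
\[
3Mn\,e^{-t\sqrt{n}/4}\leq\frac38<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MTZ}]
Fix $i$, assume as we may that $M_{i}\geq1$, and put $D=\D(G_{i})$. Keeping a single
representation of dimension $D$ in \eqref{eq:MTZ} gives
$12M_{i}D^{2}e^{-t_{i}\sqrt{D}/64}<1$. Thus
\[
t_{i}>\frac{64\log(12M_{i}D^{2})}{\sqrt{D}}\geq\frac{4\log(8M_{i}D)}{\sqrt{D}},
\]
and Theorem \ref{thm:main} applies. The statements about sets follow from
$\|\mathbf{1}_{A}\|_{\ell^{2}}=\sqrt{|A|}$.
\end{proof}

This completes the proof of the existence theorem. For Theorem \ref{thm:random} we
only have to observe that the matrix coefficient model falls under Proposition
\ref{prop:sphere}.

\begin{proof}[Proof of Theorem \ref{thm:random}]
We first recall the model. Besides a constant function, it has $d^{2}$ elements for
each self-dual $(\pi,V)\in\hat{G}-\triv$ of dimension $d$, and $2d^{2}$ for each pair
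of inequivalent dual representations of dimension $d$. Take $\pi$ to be unitary. If
$\pi$ is real, let $U$ be a $\pi$-invariant real form of $V$ and $c=\sqrt{d/|G|}$.
Otherwise let $U$ be $V$, regarded as a real Euclidean space, and $c=\sqrt{2d/|G|}$.
Each basis element attached to $\pi$ has the form $Tw$, where
\[
(Tw)(g)\eqdf c\,\mathrm{Re}\langle\pi(g)v,w\rangle.
\]
Here $v\in U$ is a non-random unit eigenvector of $\sum_{s\in S}\pi(s)$; the
imaginary parts used in the model are obtained on replacing $v$ by $-iv$. The vector
$w$ is a column of a Haar random orthogonal or unitary matrix, so it is uniform on
the unit sphere of $U$.

The map $T:U\to\ell^{2}(G)$ is $\R$-linear. It is an isometry, since the model
produces a unit vector for every unit $w$.\footnote{To check this directly, put
$z_{g}=\langle\pi(g)v,w\rangle$. Schur orthogonality gives
$\sum_{g}|z_{g}|^{2}=|G|/d$. If $\pi$ is real then so is $z_{g}$. Otherwise
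$\mathrm{Sym}^{2}V$ has no non-zero invariant vector, so $\sum_{g}z_{g}^{2}=0$ and
$\sum_{g}(\mathrm{Re}\,z_{g})^{2}=|G|/(2d)$.} Its image is invariant, because
$(T\pi(x)w)(g)=(Tw)(x^{-1}g)$. So $Tw$ is uniform on the unit sphere of an invariant
subspace of dimension at least $d$. By Proposition \ref{prop:sphere}, it fails to be
$t$-equidistributed for a given $f_{j}$ with probability at most
$3e^{-t\sqrt{d}/4}$. Summing over $j$ and over the non-constant basis elements proves
the theorem.
\end{proof}

\begin{rem}\label{rem:transitive}
The proof of Proposition \ref{prop:sphere} uses only that the translations permute
the vertices transitively. It therefore applies to every eigenspace of a
vertex-transitive graph, and a union bound gives Theorem \ref{thm:BL} with
probability at least $1-3M\sum_{k}m_{k}e^{-t\sqrt{m_{k}}/4}$.
\end{rem}

\end{document}
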